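\documentclass{article}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Optimal Rate for Community\\[3pt] Estimation in the Weighted Stochastic Block Model}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the weighted stochastic block model, the weight of an edge follows one of two unknown distributions, according to whether its endpoints share a community. Xu, Jog, and Loh showed that the Renyi divergence of order $1/2$ between these distributions determines the optimal misclustering error, and that an adaptive polynomial-time algorithm attains it. We give a short, self-contained proof of the upper and lower bounds. We analyze their algorithm, with two small repairs to its initialization. The proof needs no control of likelihood ratios, because errors in the initial clustering regularize the estimated likelihood. It also bounds the norm of a trimmed random graph by a single weighted union bound, in place of the usual analysis of light and heavy pairs. As a result, three of the six regularity conditions for the upper bound, and both conditions for the lower bound, can be dropped.
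\end{abstract}

\section{Introduction}

Many networks record the strength of each interaction, and these weights can reveal communities that the pattern of edges does not. The weighted stochastic block model (SBM) describes such data by two distributions: $P$ for pairs in the same community, and $Q$ for all other pairs. Suppose there are $n$ nodes in $K$ communities, the smallest of size $n/(\beta K)$. Xu, Jog, and Loh~\cite{XJL} identified the optimal misclustering error as
\[
\exp\Big(-(1+o(1))\frac{nI}{\beta K}\Big),
\]
where $I$ is the Renyi divergence of order $\frac12$ between $P$ and $Q$. Their algorithm does not know $P$ or $Q$. It bins the weights, computes a rough clustering by a spectral method, and reassigns each node by an estimated likelihood.

We prove this result by a much shorter route, with two main new steps. The first concerns the estimated likelihood. A wrongly clustered neighbor can do great harm when the ratio of $P$ to $Q$ is large, so the original analysis bounds this ratio in every bin and carries the bound through all its estimates. However, the same wrongly clustered nodes mix a proportional amount of $P$ into the estimate of $Q$. If we compare the estimate with this mixture, one application of the Cauchy--Schwarz inequality gives the sharp exponent.

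The second step concerns the spectral method, which relies on the Feige--Ofek bound for a random graph with its high-degree nodes removed. We prove that bound in under a page. The rest of the proof consists of a continuity argument for the binning, a routine analysis of the initialization, and a two-point test for the lower bound. Apart from textbook facts, everything we use is proved here.

Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:overview} reviews related work. Section~\ref{sec:alg} describes the algorithm and the two repairs. Section~\ref{sec:rate} states the theorems, and Section~\ref{sec:proof} reduces the upper bound to two propositions. The appendices prove these propositions and the lower bound.

\paragraph{Notation:} Let $[n]=\{1,\dots,n\}$, $x\vee y=\max(x,y)$, and $x\wedge y=\min(x,y)$. The numbers $K\ge2$ and $\beta\ge1$ are fixed, and
\[
m:=\frac n{\beta K}.
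\]
Constants in $\lesssim$, $\asymp$, and $O(\cdot)$ depend only on $K$ and $\beta$. All $o(\cdot)$ bounds are deterministic and uniform over the parameters under consideration. Pairs of nodes are unordered. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm.

\section{Model and problem formulation}
\label{sec:model}

\subsection{Weighted stochastic block model}

Let $\mathcal C(\beta,K)$ consist of the clusterings $\sigma_0:[n]\to[K]$ whose communities all have at least $m$ nodes. Let $p$ and $q$ be densities on $S$, which is $[0,1]$, $[0,\infty)$, or $\R$, and put
\[
P=P_0\delta_0+(1-P_0)p(x)\,dx,\qquad Q=Q_0\delta_0+(1-Q_0)q(x)\,dx.
\]
We observe a symmetric matrix $A$ with independent entries above the diagonal. The entry $A_{uv}$ has law $P$ if $\sigma_0(u)=\sigma_0(v)$, and law $Q$ otherwise. A zero entry is a missing edge.

For any two distributions, define
\[
I(P,Q)=-2\log\int\sqrt{dP\,dQ},\qquad H(P,Q)=\int\big(\sqrt{dP}-\sqrt{dQ}\big)^2=2\big(1-e^{-I(P,Q)/2}\big).
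\]
Then $\sqrt H$ is a metric. Since $y\mapsto(\sqrt y-\sqrt x)^2$ is convex, for $a\in[0,1]$ we have
\begin{equation}
\label{eq:convex}
\big(\sqrt{(1-a)x+ay}-\sqrt x\big)^2\le a(\sqrt y-\sqrt x)^2,\qquad H\big((1-a)P+aQ,\,P\big)\le aH(P,Q).
\end{equation}

\subsection{Community estimation}

The misclustering error of an estimator $\hat\sigma$ is
\[
\ell(\hat\sigma,\sigma_0)=\frac1n\min_\pi\big|\{u:\pi(\hat\sigma(u))\ne\sigma_0(u)\}\big|,
\]
where $\pi$ runs over the permutations of $[K]$. We fix a minimizing $\pi$ and call the nodes counted here \emph{misplaced}.

\subsection{Permutation equivariance}

A possibly randomized estimator is \emph{permutation equivariant} if, for every input, permuting the nodes before running it gives the same law on partitions as permuting them afterwards. Every estimator that is equivariant in the sense of~\cite{XJL} has this property.

\section{Overview of main results}
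\label{sec:overview}

\begin{theorem*}[Informal statement]
Let $I=I(P,Q)\to0$ and $nI\to\infty$. For regular densities, a polynomial-time algorithm that does not know $P$ or $Q$ has error at most $e^{-(1-o(1))mI}$ with probability tending to one. The same bound holds in expectation if $mI\le\log n$. If two communities have sizes $m$ and $m+1$, every permutation equivariant estimator has expected error at least $e^{-(1+o(1))mI}$.
\end{theorem*}

\subsection{Relation to previous work}

The theorem, the algorithm, and the division of the analysis into discretization, initialization, and refinement are due to Xu, Jog, and Loh~\cite{XJL}. They build on Zhang and Zhou~\cite{ZZ}, who reduced the unweighted problem to a test at one node, and on Gao et al.~\cite{GMZZ}, who introduced the leave-one-out refinement and the consensus step. Our use of these two devices follows~\cite{GMZZ}.

We know of no other proof of the adaptive bound for unknown densities. Yun and Proutiere~\cite{YP} and Ariu et al.~\cite{APY} treat a fixed number of labels with bounded probability ratios. Zhou~\cite{Zhou} obtains a sharper risk bound for binary edges with comparable probabilities. Avrachenkov et al.~\cite{ADL} allow general edge distributions, but their optimal estimators use those distributions. They also prove a lower bound for a uniformly random clustering without regularity conditions, by bounding the variance of a tilted log-likelihood ratio in terms of $I$. We borrow that idea and combine it with Le Cam's two-point method.

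The spectral bound is due to Feige and Ofek~\cite{FO}, who used the method of Kahn and Szemer\'edi~\cite{FKS}; see~\cite{CRV,GMZZ,LR} for its use in block models. That method, which is the one used in~\cite{XJL}, treats light pairs by concentration, and heavy pairs by a discrepancy property and a case analysis. Le et al.~\cite{LLV} give another proof through Grothendieck--Pietsch factorization. From Kahn and Szemer\'edi we keep the lattice net, the dyadic scales, and the use of degrees for coordinates of very different sizes. One moment bound then handles all the remaining pairs.

\section{Estimation algorithm}
\label{sec:alg}

Let $\Phi$ be a distribution function on $S$ whose density $\phi$ is positive and continuous in the interior of $S$. This covers the transformation functions of~\cite{XJL}.

Given a network with edge labels in $\{0,\dots,L\}$ and a clustering $\sigma$, let $\hat P$ be the empirical distribution of the labels on the pairs that $\sigma$ joins. Let $\hat Q$ be the same for the pairs that $\sigma$ separates. Call $\sigma$ \emph{nondegenerate} if it separates at least $n^2/(8\beta)$ pairs.

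\subsection{Outline of algorithm}

\begin{enumerate}
\item \textbf{Transformation \& discretization.} Cut $[0,1]$ into $L$ equal intervals. Give the pair $uv$ label $0$ if $A_{uv}=0$, and otherwise the index of the interval containing $\Phi(A_{uv})$.

\item \textbf{Add noise.} Independently for each pair, with probability $\delta=2(L+1)/n$, redraw its label uniformly from $\{0,\dots,L\}$. Call the resulting label $B_{uv}$.

\item \textbf{Initialization.} For each $l\in\{0,\dots,L\}$, apply spectral clustering to the graph $G_l$ of pairs with label $l$. From the output, compute
\[
\hat I_l=\frac{(\hat P_l-\hat Q_l)^2}{\hat P_l\vee\hat Q_l}.
\]
Set $\hat I_l=0$ if the output is degenerate or $G_l$ is empty. Let $l^*$ maximize $\hat I_l$. For each node $u$, let $\tilde\sigma_u$ be the spectral clustering of $G_{l^*}$ with $u$ deleted.

\item \textbf{Refinement \& consensus.} For each $u$, compute $\hat P,\hat Q$ from $\tilde\sigma_u$. Extend $\tilde\sigma_u$ to a clustering $\hat\sigma_u$ of $[n]$ by putting $u$ in a cluster $k$ that maximizes
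\begin{equation}
\label{eq:score}
\sum_{v:\,\tilde\sigma_u(v)=k}\log\big(\hat P_{B_{uv}}/\hat Q_{B_{uv}}\big).
\end{equation}
Let $\hat\sigma(u)$ be the cluster of $\hat\sigma_1$ that overlaps most with the $\hat\sigma_u$-cluster of $u$.
\end{enumerate}
Ties and undefined comparisons are resolved by any fixed rule.

\paragraph{Spectral clustering:} The input is a graph with $N$ nodes and average degree $\bar d$.
\begin{enumerate}
\item[(a)] In the adjacency matrix, set to zero the rows and columns of all nodes of degree at least $\tau=40(K\vee\beta)\bar d$. Call the result $T$. Compute its best rank-$K$ approximation $\hat T$ by SVD, and identify node $v$ with the column $\hat T_v$.
\item[(b)] Let $D(v)$ be the distance from $v$ to its $\lceil N/(4\beta K)\rceil$th nearest node. Call $v$ \emph{eligible} if $D(v)$ is at most the $(1-\frac1{4\beta K})$-quantile of these distances.
\item[(c)] Choose $K$ centers. The first minimizes $D$, and each later one is an eligible node farthest from the set of earlier centers. Assign every node to its nearest center.
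\end{enumerate}

\begin{remark}[The two repairs]
\label{rem:repairs}
This algorithm differs from the one printed in~\cite{XJL} in two details, and our upper bound is for the repaired version. Neither change needs extra input or affects the order of the running time.

First, the threshold there is $40K\bar d$. This equals ours if $\beta\le K$, but can be too low for large $\beta$. For example, take $K=3$, $\beta=1000$, two communities of size $m$, and a label whose probabilities satisfy $Q_l=1000P_l\gg(\log n)/n$. Then $40K\bar d\approx0.28\,nQ_l$, while nodes in the small communities have degree about $nQ_l$. Both communities are erased.

Second, we give degenerate outputs the score zero. Some convention is needed, since $\hat Q$ is undefined if no pair is separated. Our cutoff is exactly the bound on the number of separated pairs used in~\cite[Proposition B.1]{XJL}. It is derived there for accurate clusterings, but is also applied to the outputs for uninformative labels.
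\end{remark}

\section{Optimal misclustering error}
\label{sec:rate}

\subsection{Upper bound}

Fix $C\ge1$, $r>2$, and $t>0$. Put
\[
\alpha^2=\int_S(\sqrt p-\sqrt q)^2,\qquad \gamma=\frac{p-q}\alpha,\qquad \psi=\frac{\gamma}{p+q},
\]
with $\gamma=0$ if $\alpha=0$. Let $\mathcal G$ be the set of pairs $(P,Q)$ satisfying the following conditions, numbered as in~\cite{XJL}:
\begin{enumerate}
\item[A1] $0<p,q\le C\phi$ in the interior of $S$.
\item[A3] $\int_S|\psi|^r(p+q)\le C$.
\item[A4] Some quasi-convex $h\ge0$ satisfies $\int_Sh^t\phi\le C$ and
$h\phi\ge\max\big\{|\psi|,\frac{|\gamma'|}{p+q},\frac{|p'|}p,\frac{|q'|}q\big\}$.
\end{enumerate}

\begin{theorem}
\label{thm:upper}
Let $I_n\to0$, $L_n\to\infty$, and $nI_n'/L_n\to\infty$, and let $\hat\sigma$ be the algorithm of Section~\ref{sec:alg} with $L=L_n$. There is a sequence $\zeta_n\to0$ such that, uniformly over $\sigma_0\in\mathcal C(\beta,K)$ and $(P,Q)\in\mathcal G$ with $I=I(P,Q)\in[I_n',I_n]$,
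\[
\PP\big(\ell(\hat\sigma,\sigma_0)\le e^{-(1-\zeta_n)mI}\big)\to1.
\]
If also $mI\le\log n$, then $\E\,\ell(\hat\sigma,\sigma_0)\le e^{-(1-\zeta_n)mI}$.
\end{theorem}

\begin{remark}
Theorem 5.1 of~\cite{XJL} has these conclusions under stronger hypotheses. It adds three conditions, A0, A2, and A5, which serve to bound likelihood ratios. It also requires $t\in(2/r,1)$ and $nI_n'/(L_n\exp(L_n^{2/r}))\to\infty$. The assumption $L_n\to\infty$ is implicit in that statement and explicit in Section~6 of the same paper.
\end{remark}

\subsection{Lower bound}

\begin{theorem}
\label{thm:lower}
Suppose $\sigma_0$ has communities of sizes $m$ and $m+1$. For any distributions $P,Q$ with $I=I(P,Q)<\infty$, every permutation equivariant estimator satisfies
\[
\E\,\ell(\hat\sigma,\sigma_0)\ge\frac1{4\beta K}\exp\Big(-mI-2\sqrt{m(e^{I/2}-1)}\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. If $I_n'\le I\le2\log2$, then $e^{I/2}-1\le I$, so the bound is at least $\frac1{4\beta K}e^{-(1+\zeta_n)mI}$ with $\zeta_n=2(mI'_n)^{-1/2}$. If $I\le c/n$, it is at least a positive constant depending only on $c$, $\beta$, and $K$. These are the two assertions of~\cite[Theorem 5.2]{XJL}, without its regularity conditions.

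\subsection{Adaptivity}

We can make the algorithm permutation equivariant by numbering the nodes uniformly at random before running it. This preserves Theorem~\ref{thm:upper}, which is uniform in $\sigma_0$. Hence, when both theorems apply and $mI\le\log n$, the optimal equivariant risk is $e^{-(1+o(1))mI}$ whether or not $P$ and $Q$ are known.

\section{Proof: Recovery algorithm}
\label{sec:proof}

\subsection{Analysis of community recovery on a labeled network}

\begin{proposition}
\label{prop:labeled}
Let $s_n\to\infty$ and $\sigma_0\in\mathcal C(\beta,K)$. Suppose the labels $B_{uv}\in\{0,\dots,L\}$ are independent, with law $P$ within communities and $Q$ between them. Assume that $P_l,Q_l\ge2/n$ for all $l$, and that $H=H(P,Q)$ satisfies $nH\ge s_n(L+1)$. Then Steps 3 and 4 give
\[
\E\,\ell(\hat\sigma,\sigma_0)\le e^{-(1-o(1))mH}+O(n^{-4}),
\]
where the $o(1)$ depends only on $K$, $\beta$, and the sequence $s_n$.
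\end{proposition}

The proof is in Appendix~\ref{app:labeled}.

\subsection{Discretization of the divergence}

\begin{proposition}
\label{prop:disc}
Let $P^L,Q^L$ be the label distributions after Step 1. As $L\to\infty$, we have $H(P^L,Q^L)\ge(1-o(1))H(P,Q)$ uniformly over $(P,Q)\in\mathcal G$.
\end{proposition}

The proof is in Appendix~\ref{app:disc}.

\subsection{Proof of Theorem~\ref{thm:upper}}

We may assume $n$ is large, taking $\zeta_n=1$ otherwise. Let $P',Q'$ be the label distributions after Step 2. They give every label probability at least $2/n$. By~\eqref{eq:convex}, both $H(P',P^L)$ and $H(Q',Q^L)$ are at most $2\delta=o(I)$. Also $H(P,Q)=(1-o(1))I$, because $I\le I_n\to0$. Proposition~\ref{prop:disc} and the triangle inequality therefore give $H(P',Q')\ge(1-o(1))I$. By Proposition~\ref{prop:labeled}, there is a positive sequence $\epsilon_n\to0$ such that $\ell=\ell(\hat\sigma,\sigma_0)$ satisfies
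\[
\E\,\ell\le e^{-(1-\epsilon_n)mI}+n^{-3}.
\]
Set $\zeta_n=\epsilon_n+(mI'_n)^{-1/2}$. If $mI\le2\log n$, the first term is the larger, so
\[
\E\,\ell\le2e^{-\sqrt{mI_n'}}\,e^{-(1-\zeta_n)mI}.
\]
This gives the bound in expectation and, by Markov's inequality, the bound in probability. If $mI>2\log n$, then $\PP(\ell>0)\le n\,\E\,\ell\to0$. \qed

\section{Conclusion}

We have derived the optimal rate in the weighted SBM from a few elementary inequalities. Regularity of the densities enters only through Proposition~\ref{prop:disc}. The upper bound therefore holds for edge data of any type, provided we know a partition of the sample space into $o(nI)$ cells that retains a fraction $1-o(1)$ of $H(P,Q)$.

\appendix

\section{Proof of Proposition~\ref{prop:labeled}}
\label{app:labeled}

Throughout, $n$ is large. Note that $L+1\le n/2$ and $(L+1)/n=o(H)$. Put
\[
\Delta_l=|\sqrt{P_l}-\sqrt{Q_l}|,\qquad\Delta=\max_l\Delta_l,
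\]
so that $n\Delta^2\ge nH/(L+1)\ge s_n$. Call a label \emph{strong} if $\Delta_l\ge\Delta/3$.

\subsection{Analysis of the estimates $\hat P$ and $\hat Q$}

We use the Chernoff bound in the square-root form of Okamoto~\cite{Oka}.

\begin{lemma}
\label{lem:count}
Suppose each of $Y_1,\dots,Y_J$ is a sum of independent Bernoulli variables. With probability at least $1-2n^{-6}$, we have $(\sqrt{Y_i}-\sqrt{\E Y_i})^2\le\log J+6\log n$ for all $i$.
\end{lemma}

\begin{proof}
Let $Y$ be such a sum, with mean $\mu>0$. Let $y>0$ and $z=\sqrt{y/\mu}$. Since $\E z^Y\le e^{\mu(z-1)}$ and $\log z\ge1-1/z$, the probability that $Y\ge y$ (if $y\ge\mu$) or $Y\le y$ (if $y\le\mu$) is at most $e^{\mu(z-1)-y\log z}\le e^{-(\sqrt y-\sqrt\mu)^2}$. Now take a union bound.
\end{proof}

Consider a clustering $\sigma$ of $[n]$ or of $[n]\setminus\{u\}$. Among the pairs that $\sigma$ joins, let $a$ be the fraction that $\sigma_0$ separates. Among the pairs that $\sigma$ separates, let $b$ be the fraction that $\sigma_0$ joins. For fixed $\sigma$, the means of $\hat P$ and $\hat Q$ are
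\[
\bar P=(1-a)P+aQ,\qquad\bar Q=(1-b)Q+bP.
\]
Every clustering joins at least $(1-o(1))n^2/(2K)$ pairs. So for any fixed family $\mathcal F$ of nondegenerate clusterings, Lemma~\ref{lem:count} shows that, with probability at least $1-2n^{-6}$,
\begin{equation}
\label{eq:est}
\Big(\sqrt{\hat P_l}-\sqrt{\bar P_l}\Big)^2+\Big(\sqrt{\hat Q_l}-\sqrt{\bar Q_l}\Big)^2\lesssim\frac{\log|\mathcal F|+\log n}{n^2}\qquad\text{for all $\sigma\in\mathcal F$ and all $l$.}
\end{equation}

Suppose $\sigma$ misplaces exactly $\eta n$ nodes, where $\eta=o(1)$. Then
\begin{equation}
\label{eq:ab}
\sigma\text{ is nondegenerate, and}\quad a\asymp b\asymp\eta.
\end{equation}
Indeed, $\sigma_0$ separates at least $n(K-1)m/2\ge n^2/(4\beta)$ pairs. At most $\eta n^2$ pairs are wrongly joined or separated, since each contains a misplaced node. Conversely, each misplaced node is wrongly joined to at least $m-1-\eta n$ nodes, and wrongly separated from at least that many.

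\subsection{The norm of a trimmed random matrix}

For a matrix $X$ and $U\subseteq[n]$, let $X_U$ be $X$ with the entries outside $U\times U$ set to zero.

\begin{lemma}
\label{lem:norm}
Let $d>0$, and let $X$ be a symmetric $n\times n$ matrix with zero diagonal. Suppose the entries above the diagonal are independent, with $\E X_{uv}=0$, $|X_{uv}|\le1$, and $\E X_{uv}^2\le d/n$. With probability $1-O(n^{-5})$, every nonempty $U\subseteq[n]$ satisfies
\[
\|X_U\|\lesssim\sqrt d+\frac1{\sqrt d}\max_{u\in U}\sum_v|X_{uv}|.
\]
\end{lemma}

\begin{proof}
Take a unit vector $x$ supported on $U$ with $|x^\top Xx|=\|X_U\|$. Round $2\sqrt n\,x$ to a nearest $z\in\mathbb Z^n$. Then $z$ is supported on $U$, and the rounding error has norm at most $\sqrt n/2$. Hence $\|z\|\le3\sqrt n$ and
\[
|z^\top Xz|\ge(4-2-\tfrac14)\,n\|X_U\|\ge n\|X_U\|.
\]
Call a pair \emph{balanced} if $0<|z_u|\vee|z_v|\le\sqrt d\,(|z_u|\wedge|z_v|)$. All other pairs satisfy $|z_uz_v|\le(z_u^2+z_v^2)/\sqrt d$, so their contribution to $|z^\top Xz|$ is at most
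\[
\frac2{\sqrt d}\sum_uz_u^2\sum_v|X_{uv}|\le\frac{18n}{\sqrt d}\max_{u\in U}\sum_v|X_{uv}|.
\]
For $\rho\in\{1,2,4,\dots\}$ with $\rho\le3\sqrt n$, let $Z_\rho(z)$ be the sum of $X_{uv}z_uz_v/\sqrt d$ over the balanced pairs with $\rho\le|z_u|\wedge|z_v|<2\rho$. It remains to show that $\sum_\rho|Z_\rho(z)|\lesssim n$ for all $z\in\mathbb Z^n$ with $\|z\|\le3\sqrt n$.

Fix $\rho$ and put $\lambda=\log(2\rho)/(4\rho^2)$. By balance, each term of $Z_\rho(z)$ has absolute value at most $4\rho^2$. The inequality $e^y\le1+y+y^2e^{|y|}$ thus gives
\[
\E e^{\pm\lambda Z_\rho(z)}\le\exp\Big(2\rho\lambda^2\sum_{u<v}\frac{z_u^2z_v^2}n\Big)\le\exp(81n\rho\lambda^2).
\]
Setting the coordinates with $|z_u|<\rho$ to zero does not change $Z_\rho(z)$. Give each such truncated vector the weight $\omega(z)=\prod_{u:|z_u|\ge\rho}|z_u|^{-4}$. The total weight is at most
\[
\Big(1+2\sum_{j\ge\rho}j^{-4}\Big)^n\le\exp(3n/\rho^3).
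\]
Apply Markov's inequality to the sum of $\omega(z)e^{\lambda|Z_\rho(z)|}$ over the truncated vectors. With probability at least $1-2n^{-6}$, for all $z$,
\[
\lambda|Z_\rho(z)|\le81n\rho\lambda^2+\frac{3n}{\rho^3}+6\log n+4\sum_{u:|z_u|\ge\rho}\log|z_u|.
\]
With probability $1-O(n^{-5})$, this holds for every $\rho$. Divide by $\lambda$ and sum over $\rho$. The quantity $\rho^2/\log(2\rho)$ is increasing on $[1,\infty)$ and at least doubles when $\rho$ doubles, so its sum over dyadic $\rho\le y$ is at most $2y^2/\log(2y)$. Therefore
\[
\sum_\rho|Z_\rho(z)|\lesssim n\sum_\rho\frac{\log(2\rho)}\rho+\frac{n\log n}{\log(6\sqrt n)}+\sum_{u:z_u\ne0}\frac{z_u^2\log|z_u|}{\log(2|z_u|)}\lesssim n.\qedhere
\]
\end{proof}

\subsection{Analysis of spectral clustering}

\begin{lemma}
\label{lem:spec}
There is a sequence $\eta_n=O(1/s_n)$ with the following property. If $l$ is strong, spectral clustering of $G_l$, or of $G_l$ with a given node deleted, misplaces at most $\eta_nn$ nodes with probability $1-O(n^{-5})$.
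\end{lemma}

\begin{proof}
Let $d=n(P_l\vee Q_l)$, so $d\ge n\Delta_l^2\ge s_n/9$. Let $M$ have entries $P_l$ within communities, including the diagonal, and $Q_l$ between them. Its rank is at most $K$.

\emph{Trimming.} The pair counts above give $(1-o(1))\,d/(2(K\vee\beta))\le\E\bar d\le d$. Lemma~\ref{lem:count}, applied to the total number of edges, gives $\bar d=(1+o(1))\E\bar d$. Hence $8d\le\tau\lesssim d$. Apply the lemma again to the number of edges meeting each set of nodes. For a set of size $k$, this number has mean at most $kd$, and it is at least $k\tau/2\ge4kd$ if all $k$ nodes are trimmed. So the number $k$ of trimmed nodes satisfies $kd\le n\log2+6\log n\le n$.

Let $U$ be the set of remaining nodes, and let $X$ be the centered adjacency matrix, padded with zeros if a node was deleted. For $u\in U$ we have $\sum_v|X_{uv}|\le\tau+d$. Also $\|M-M_U\|_F^2\le2nk(d/n)^2\le2d$. By Lemma~\ref{lem:norm},
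\[
\|T-M\|\le\|X_U\|+P_l+\|M-M_U\|_F\lesssim\sqrt d.
\]
The matrix $\hat T-M$ has rank at most $2K$ and norm at most $2\|T-M\|$. Thus $\sum_v\|\hat T_v-M_v\|^2\lesssim d$.

\emph{Centers.} Put $\varepsilon=\sqrt m\,|P_l-Q_l|/11$. Distinct columns of $M$ are at least $11\varepsilon$ apart. Call $v$ \emph{good} if $\|\hat T_v-M_v\|\le\varepsilon$. Since $\varepsilon^2\gtrsim d\Delta_l^2$, all but $O(\Delta_l^{-2})=O(n/s_n)$ nodes are good. It suffices to show that the good nodes are clustered correctly.

A good node is within $2\varepsilon$ of at least $m-o(n)$ good nodes, so it has $D(v)\le2\varepsilon$. The quantile that defines eligibility is therefore at most $2\varepsilon$. Hence every eligible node is within $2\varepsilon$ of a good node, and so within $3\varepsilon$ of a column of $M$. At most $m/4+1$ nodes are ineligible, so every community has an eligible good node.

Suppose fewer than $K$ centers have been chosen, each within $3\varepsilon$ of a different column. An eligible node within $3\varepsilon$ of one of these columns is within $6\varepsilon$ of a center. An eligible good node of another community is at least $7\varepsilon$ from every center. So the next center is near a new column, and in the end each column has one center. Every good node is then within $4\varepsilon$ of the center for its community, and at least $7\varepsilon$ from the others.
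\end{proof}

\subsection{Choosing the label $l^*$}

\begin{lemma}
\label{lem:label}
With probability $1-O(n^{-5})$, the label $l^*$ is strong.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:est} to all nondegenerate clusterings of $[n]$. There are at most $K^n$, so each square root is estimated to within $O(n^{-1/2})=o(\Delta)$. Note that
\[
|\sqrt x-\sqrt y|\le\frac{|x-y|}{\sqrt{x\vee y}}\le2|\sqrt x-\sqrt y|.
\]
Since $\bar P_l$ and $\bar Q_l$ lie between $P_l$ and $Q_l$, every label has $\hat I_l^{1/2}\le2\Delta_l+o(\Delta)$. For a fixed label with $\Delta_l=\Delta$, Lemma~\ref{lem:spec}, \eqref{eq:ab}, and~\eqref{eq:convex} give
\[
\hat I_l^{1/2}\ge(1-\sqrt a-\sqrt b)\Delta-o(\Delta)=(1-o(1))\Delta.
\]
Hence $2\Delta_{l^*}\ge(1-o(1))\Delta$.
\end{proof}

\subsection{Analysis of error probability for a single node}

Fix a node $u$ and a strong label $j$, and let $\sigma$ be the spectral clustering of $G_j$ with $u$ deleted. Let $\mathcal F$ be the family of clusterings of $[n]\setminus\{u\}$ that misplace at most $\eta_nn$ nodes. Since $\eta_n\to0$, we have $\log|\mathcal F|=o(n)$. Let $E_{u,j}$ be the event that $\sigma\in\mathcal F$ and~\eqref{eq:est} holds for $\mathcal F$. This event has probability $1-O(n^{-5})$. Like $\sigma$, $\hat P$, and $\hat Q$, it depends only on pairs not containing $u$. Number the clusters of $\sigma$ to match $\sigma_0$.

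\begin{lemma}
\label{lem:node}
Condition on the labels of all pairs not containing $u$, and suppose $E_{u,j}$ holds. The rule~\eqref{eq:score}, applied with $\sigma$, assigns $u$ to a cluster other than $\sigma_0(u)$ with probability at most $Ke^{-(1-o(1))mH}$.
\end{lemma}

\begin{proof}
Let $\eta n$ be the exact number of nodes that $\sigma$ misplaces. The right side of~\eqref{eq:est} is $o(1/n)$, while $\bar P_l,\bar Q_l\ge2/n$. Therefore
\begin{equation}
\label{eq:close}
\hat P_l\asymp\bar P_l,\qquad\hat Q_l\asymp\bar Q_l,\qquad H(\hat P,\bar P)+H(\hat Q,\bar Q)\le\frac{L+1}n=o(H).
\end{equation}
By~\eqref{eq:convex}, \eqref{eq:ab}, and the triangle inequality, $\hat H:=H(\hat P,\hat Q)=(1+o(1))H$.

Put $w(l)=(\hat P_l/\hat Q_l)^{1/2}$. Then $\sum_l\hat Q_l(w(l)-1)=-\hat H/2$ and $\sum_l\hat Q_l(w(l)-1)^2=\hat H$. For any distribution $R$ on the labels, the Cauchy--Schwarz inequality gives
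\begin{equation}
\label{eq:cs}
\sum_lR_l\big(w(l)-1\big)\le-\frac{\hat H}2+\bigg(\hat H\sum_l\frac{(R_l-\hat Q_l)^2}{\hat Q_l}\bigg)^{1/2}.
\end{equation}

Fix $k\ne\sigma_0(u)$, and let $R$ be the average of the laws of $B_{uv}$ over $v\in\sigma^{-1}(k)$. Every cluster of $\sigma$ has at least $(1-o(1))m$ nodes, so $R=(1-b')Q+b'P$ with $b'\lesssim\eta$. By~\eqref{eq:ab}, we have $b'\lesssim b$: the estimate of $Q$ is contaminated at least as much as this cluster, up to a constant. Thus $|R_l-\bar Q_l|\lesssim b|P_l-Q_l|$, while $\bar Q_l\ge b(P_l+Q_l)$. Using~\eqref{eq:close}, we get
\[
\sum_l\frac{(R_l-\hat Q_l)^2}{\hat Q_l}\lesssim\sum_l\frac{(R_l-\bar Q_l)^2}{\bar Q_l}+H(\bar Q,\hat Q)\lesssim b\sum_l\frac{(P_l-Q_l)^2}{P_l+Q_l}+o(H).
\]
The last sum is at most $2H$ and $b=o(1)$. So the right side of~\eqref{eq:cs} is $-(1-o(1))H/2$. By independence and the inequality $x\le e^{x-1}$,
\[
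\E\prod_{v:\,\sigma(v)=k}w(B_{uv})\le\exp\Big(|\sigma^{-1}(k)|\sum_lR_l\big(w(l)-1\big)\Big)\le e^{-(1-o(1))mH/2}.
\]
Exchanging the roles of $P$ and $Q$, and of $a$ and $b$, gives the same bound for the product of $1/w(B_{uv})$ over the nodes with $\sigma(v)=\sigma_0(u)$. The two products are independent. If the score of $k$ is at least that of $\sigma_0(u)$, then their product is at least one. Markov's inequality and a union bound over $k$ finish the proof.
\end{proof}

\subsection{Consensus and completion of the proof}

Fix $u$. Suppose $l^*$ is strong. Suppose also that, for every strong label $j$, the events $E_{1,j}$ and $E_{u,j}$ hold and the error in Lemma~\ref{lem:node} does not occur. Taking all strong labels accounts for the dependence of $l^*$ on the edges at $u$. These conditions fail with probability at most
\[
K(L+1)e^{-(1-o(1))mH}+O(n^{-4})=e^{-(1-o(1))mH}+O(n^{-4}),
\]
where we used $L+1=o(mH)$.

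When they hold, the $\hat\sigma_u$-cluster of $u$ differs from the true community of $u$ in $o(n)$ nodes. Moreover, $\pi\circ\hat\sigma_1$ differs from $\sigma_0$ in $o(n)$ nodes, where $\pi$ is the permutation that best matches $\tilde\sigma_1$ to $\sigma_0$. Since communities have at least $m$ nodes, the consensus step gives $\pi(\hat\sigma(u))=\sigma_0(u)$. As $\pi$ does not depend on $u$, averaging over $u$ proves Proposition~\ref{prop:labeled}. \qed

\section{Proof of Proposition~\ref{prop:disc}}
\label{app:disc}

The bins are the preimages under $\Phi$ of the $L$ intervals in Step 1. Let $p_l,q_l$ be their masses under $p,q$, and put $\alpha_L^2=\sum_{l=1}^L(\sqrt{p_l}-\sqrt{q_l})^2$. Expanding the square gives
\[
H(P,Q)=H\big(\mathrm{Ber}(P_0),\mathrm{Ber}(Q_0)\big)+\sqrt{(1-P_0)(1-Q_0)}\,\alpha^2,
\]
and the same formula holds for $H(P^L,Q^L)$ with $\alpha_L$ in place of $\alpha$. So we may assume $\alpha>0$, and it suffices to show that $\alpha_L^2/\alpha^2\ge1-o(1)$.

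Let $\nu$ have density $(p+q)/2$. Relative to $\nu$, the densities $p$ and $q$ become $1\pm\alpha\psi$. Let $\bar\psi$ be the function equal on each bin to the $\nu$-average of $\psi$ there. Since $(\sqrt{1+y}-\sqrt{1-y})^2=2y^2/(1+\sqrt{1-y^2})$, we have
\[
1=\int F(\alpha,\psi)\,d\nu,\qquad\frac{\alpha_L^2}{\alpha^2}=\int F(\alpha,\bar\psi)\,d\nu,\qquad\text{where }F(\alpha,y)=\frac{2y^2}{1+\sqrt{1-\alpha^2y^2}}.
\]

Fix $\epsilon\in(0,\frac12)$ and let $J=\Phi^{-1}([\epsilon,1-\epsilon])$, a compact interval. By quasi-convexity, $h\ge h(x)$ on at least one whole side of any point $x$. Hence $\epsilon h(x)^t\le C$ on $J$, and so $h\phi\le\kappa$ on $J$ for some $\kappa=\kappa(\epsilon,\Phi,C,t)$. By A4, $|\psi|\le\kappa$ and
\[
|\psi'|\le\frac{|\gamma'|}{p+q}+|\psi|\,\frac{|p'+q'|}{p+q}\le\kappa+\kappa^2\qquad\text{on }J.
\]
Let $J_L$ be the union of the bins contained in $J$. Their maximum length tends to zero, so $|\psi-\bar\psi|=o(1)$ on $J_L$, uniformly over $\mathcal G$. The function $F$ is uniformly continuous on the compact set $\{0\le\alpha\le\sqrt2,\ |y|\le\kappa,\ |\alpha y|\le1\}$. Therefore
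\[
\frac{\alpha_L^2}{\alpha^2}\ge\int_{J_L}F(\alpha,\psi)\,d\nu-o(1)\ge1-2\int_{S\setminus J_L}\psi^2\,d\nu-o(1).
\]
By A1, $\nu(S\setminus J_L)\le2C(\epsilon+1/L)$. By A3 and H\"older's inequality, the last integral is at most $C^{2/r}\big(2C(\epsilon+1/L)\big)^{1-2/r}$. Let $L\to\infty$ and then $\epsilon\to0$. \qed

\section{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

\emph{Reduction to a test.} Let $V_1$ and $V_2$ be communities of sizes $m+1$ and $m$. For distinct $u,v\in V_1$ and $w\in V_2$, define the event
\[
E_{uvw}=\{\hat\sigma(u)=\hat\sigma(v)\ne\hat\sigma(w)\}.
\]
By equivariance, $\theta=\PP(E_{uvw}^c)$ is the same for all such triples. If $E_{uvw}$ fails, one of its three nodes is misplaced. The fraction of triples containing a misplaced node is at most $2n\,\ell(\hat\sigma,\sigma_0)/m$. Averaging over triples gives
\begin{equation}
\label{eq:theta}
\theta\le2\beta K\,\E\,\ell(\hat\sigma,\sigma_0).
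\end{equation}

Fix a triple, and let $\PP'$ be the model in which $u$ is moved to $V_2$. It is the image of $\PP$ under a permutation that exchanges $V_1\setminus\{u\}$ with $V_2$, sends $v$ and $w$ to each other, and fixes the remaining nodes. By equivariance, $\PP'(E_{uwv})=1-\theta$. The events $E_{uvw}$ and $E_{uwv}$ are disjoint, so
\begin{equation}
\label{eq:lecam}
2\theta\ge\PP(E_{uvw}^c)+\PP'(E_{uvw})\ge\int d\PP\wedge d\PP'.
\end{equation}

\emph{The error of the test.} Let $f,g$ be densities of $P,Q$ with respect to a common measure. The two models differ only in that $f$ and $g$ are exchanged on $2m$ edges at $u$, of which $m$ have each law. Since $x\wedge y=\sqrt{xy}\,e^{-|\log(x/y)|/2}$, Jensen's inequality gives
\[
\int d\PP\wedge d\PP'=e^{-mI}\,\E e^{-|\Lambda|/2}\ge\exp\Big(-mI-\tfrac12\sqrt{\E\Lambda^2}\Big),\qquad\Lambda=\sum_{i=1}^m(\xi_i-\xi_i').
\]
Here the $\xi_i,\xi_i'$ are independent copies of $\xi=\log(f/g)$ under the probability density $e^{I/2}\sqrt{fg}$. The inequality $|y|\le|\sinh y|$, at $y=\frac14\log(f/g)$, says that $\sqrt{fg}\,\log^2(f/g)\le4(\sqrt f-\sqrt g)^2$. Hence
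\[
\E\Lambda^2\le2m\,\E\xi^2\le8m\,e^{I/2}H(P,Q)=16m(e^{I/2}-1).
\]
Combining this with~\eqref{eq:theta} and~\eqref{eq:lecam} proves the theorem. \qed

\end{document}
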